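\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{assuF}{Assumption (F)}
\newtheorem*{assuS}{Assumption (S)}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{conv}{Convention of notation}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\vi}{\varphi}
\newcommand{\cL}{\mathcal L}
\newcommand{\tL}{\widetilde{\mathcal L}}
\newcommand{\cP}{\mathcal P}
\newcommand{\cG}{\mathcal G}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cD}{\mathcal D}
\newcommand{\cO}{\mathcal O}
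\newcommand{\sM}{\mathsf M}
\newcommand{\sJ}{\mathsf J}
\newcommand{\sw}{\mathsf w}

\begin{document}

\title{Mixed dimensional soliton trains with arbitrary speeds for energy subcritical nonlinear Schr\"odinger equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct solutions of nonlinear Schr\"odinger equations that converge to a sum of solitons of several dimensions. Every space dimension, every combination of soliton dimensions and the whole energy subcritical range are allowed. The bound states are arbitrary and the relative speeds need not be large. For finitely many solitons we only assume that they drift apart. For infinitely many we add a condition on the tail of the sequence. This removes the restrictions on dimensions and powers, and the large speed hypothesis, from the existence theorems of Lin and Tsai. As a special case we obtain $H^1$ multi-solitons made of arbitrary excited states with arbitrary distinct velocities.
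\end{abstract}

\section{Introduction}

We study the equation
\begin{equation}\label{NLS}
i\partial_tu+\Delta u+f(u)=0,\qquad u:\R\times\R^d\to\C .
\end{equation}
A soliton in $n<d$ variables is also a solution on $\R^d$, concentrated near a moving affine subspace. A \emph{mixed dimensional train} is a solution that behaves, as $t\to\infty$, like a sum of solitons with various values of $n$.

When there are finitely many solitons and all have dimension $d$, such solutions are called multi-solitons. Merle \cite{Me} constructed them for the mass critical power. For ground states with any distinct velocities they are due to Martel and Merle \cite{MM} and to C\^ote, Martel and Merle \cite{CMM}. C\^ote and Le Coz \cite{CL} allowed excited states, provided the relative speeds are large. C\^ote and Martel \cite{CM} treated excited states with arbitrary speeds for the Klein--Gordon equation; we do not know of such a result for \eqref{NLS} outside the mass critical case. Infinite trains of fast solitons were obtained by Le Coz, Li and Tsai \cite{LLT,LeT}.

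Mixed trains were introduced by Lin and Tsai \cite{LT}. We keep their hypothesis on the nonlinearity.

\begin{assuF}
We have $f(z)=g(|z|^2)z$, where $g$ is real, continuous on $[0,\infty)$ and $C^2$ on $(0,\infty)$, $g(0)=0$, and
\[
|sg'(s)|+|s^2g''(s)|\le C(s^{\alpha_1/2}+s^{\alpha_2/2}),\qquad 0<\alpha_1\le\alpha_2<\alpha_{\max}.
\]
Here $\alpha_{\max}=\infty$ for $d\le2$ and $\alpha_{\max}=4/(d-2)$ for $d\ge3$.
\end{assuF}

For large relative speeds, \cite{LT} gives trains combining
\begin{itemize}
\item two dimensions $e<d$ with $e\le3$ and $d\le e+3$, if $1-2/e<\alpha_1\le\alpha_2\le4/d$;
\item the dimensions $1,2$, if $1\le\alpha_1<4/3$;
\item the dimensions $1,2,3$, if $1\le\alpha_1<4/3$ and $\alpha_2\le4/3$.
\end{itemize}
We show that none of these restrictions is needed for existence.

\subsection{Soliton trains}

Write $\pi_nx=(x_1,\dots,x_n)$. Let $j$ run over $\{1,\dots,J\}$ with $J\ge2$, or over $\mathbb N$. For each $j$ take a dimension $1\le d_j\le d$, a frequency $\omega_j>0$, and a nonzero solution $\vi_j\in H^1(\R^{d_j},\C)$ of $-\Delta\vi_j+\omega_j\vi_j=f(\vi_j)$. It is classical that $\vi_j\in C^2$, and that $\vi_j$ and its derivatives up to order two are $O(e^{-a\sqrt{\omega_j}|x|})$ for every $a<1$ (see \cite[Section 8.1]{Ca} and \cite{CL}; second derivatives are handled by interior Schauder estimates). Given $v_j,x_j^0\in\R^{d_j}$ and $\vartheta_j\in\R$, set
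\[
R_j(t,x)=e^{i(\omega_jt+\frac12v_j\cdot\pi_{d_j}x-\frac14|v_j|^2t+\vartheta_j)}\vi_j(\pi_{d_j}x-x_j^0-v_jt),
\qquad T_m=\sum_{d_j=m}R_j .
\]
Let $d_*=\min_jd_j$. We write $\hat x=\pi_{d_*}x$ and $v_j=(\hat v_j,v_j^\perp)$. Fix numbers $\ell_j$ such that
\begin{equation}\label{ell}
j+\omega_j^{-1}+|x_j^0|+|v_j^\perp|\le\ell_j,\qquad
|\vi_j(x)|+|\nabla\vi_j(x)|+|\nabla^2\vi_j(x)|\le\ell_je^{-|x|/\ell_j}.
\end{equation}

\begin{assuS}\
\begin{itemize}
\item[\rm(S1)] For $j\ne k$ and $n=\min(d_j,d_k)$, the number $v_{jk}=|\pi_nv_j-\pi_nv_k|$ is nonzero.
\item[\rm(S2)] If the family is infinite, then $\|\vi_j\|_{L^\infty}\to0$, and $\Lambda_j=\inf_{k\ne j}|\hat v_j-\hat v_k|$ satisfies $\Lambda_j/\ell_j^p\to\infty$ for every $p$.
\end{itemize}
\end{assuS}

Condition (S1) says exactly that any two solitons drift apart. Condition (S2) is asymptotic, so it puts no lower bound on any given relative speed. We will see that
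\[
v_*=\inf_{j\ne k}\frac{v_{jk}}{\omega_j^{-1/2}+\omega_k^{-1/2}}
\]
is positive under (S). It may be arbitrarily small.

\subsection{General idea}

Following \cite{LT}, we use one error $\eta_m(t,\pi_mx)$ for each dimension, and we require each
\begin{equation}\label{um}
u_m=\sum_{k\le m}(T_k+\eta_k)
\end{equation}
to solve \eqref{NLS}. As in \cite{LLT,LeT,LT}, the errors come from a fixed point argument. There are three difficulties.

1) At low speeds the interactions decay slowly, so the linearized potentials are not perturbations. Moreover, the unstable eigenvalues of a lower dimensional soliton vary with the transverse frequency, and in general there is no spectral gap. We integrate the troublesome modes forward in time, as in the Lyapunov--Perron method, and accept a small loss in the decay rate. The loss is recovered because these modes are exponentially localized and the remaining terms are superlinear. The solitons are decoupled by a channel decomposition, an idea from the theory of charge transfer models \cite{RSS}. See \cite{CJ,CMo} for other treatments of moving potentials with unstable modes.

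2) The lower errors act as potentials that are constant in some directions. In \cite{LT} they are estimated in $L^\infty$. We use Strichartz estimates in part of the variables instead, in the manner of Tzvetkov and Visciglia \cite{TV}.

3) Mass supercritical powers require derivatives, while $f'$ is only H\"older continuous. Koh, Lee and Seo \cite{KLS} observed, for the Cauchy problem, that regularity in two variables is enough. We obtain slightly more than $3/2$ derivatives of $\eta_d$ in $x_d$ and almost $3/4$ of a derivative in $x_{d-1}$, which just controls the supremum in these two variables. The exponent $3/2$ comes from a composition estimate of the kind found by Bourdaud and Meyer \cite{BM}, and developed for complex valued functions and for \eqref{NLS} by Pineau and Taylor \cite{PT}. We prove the version we need.

\subsection{Main results}

Assume (F), with any $d\ge1$.
\begin{enumerate}
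\item (Theorem \ref{main}.) For every family satisfying (S) and every $0<\la_*<v_*$, there is a solution $\sum_{m\le d}(T_m+\eta_m)$ on some interval $[t_0,\infty)$ such that all Strichartz norms of $\eta_m$ on $[t,\infty)\times\R^m$ are $O(e^{-\la_*t})$.
\item (Theorem \ref{excited}.) For finitely many $d$ dimensional bound states with distinct velocities, there is a multi-soliton converging exponentially in $H^1$. No spectral assumption is made.
\item (Corollary \ref{infinite}.) Under the hypothesis of \cite{LT} on the existence of small solitons, there are trains with infinitely many solitons of each dimension in any prescribed subset of $\{1,\dots,d\}$. An example is a plane-line-point train for the focusing cubic equation in $\R^3$.
\end{enumerate}

\begin{rem}
For infinite families, (S2) asks for faster growth of the velocities than the summability conditions in \cite{LLT,LeT,LT}, so we do not recover every individual profile treated there. For mixed trains we do not estimate the full gradient of the errors, as \cite{LT} does when $d=2$ and $1\le\alpha_1<4/3$. The high speed theorem of \cite{CL} needs only one derivative of $g$. No uniqueness is claimed.
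\end{rem}

Section \ref{s2} contains the basic inequalities. The linearized equation is studied in Section \ref{s3}, and the trains are constructed in Section \ref{s4}. The composition estimate is proved in Appendix \ref{app}.

\section{Basic inequalities}\label{s2}

Assumption (F) is the same for $d=1$ and $d=2$, and each $u_m$ will be a solution on $\R^m$. We may therefore assume $d\ge2$. Fix
\[
\alpha_2<\alpha_3<\alpha<\alpha_{\max},\qquad\beta=\min(\alpha_1,1/d),\qquad\gamma=\beta(1-\alpha_3/\alpha).
\]

\begin{conv}
We work on $[t_0,\infty)\times\R^m$, where $t_0\ge1$ and $d_*\le m\le d$. Constants may depend on $f$, the family of solitons, the exponents and rates, and a solution $u_{m-1}$ already constructed. They never depend on $t_0$, $t$, the truncation level $K$, or the step $h\in(0,1]$ of a difference. The symbol $o(1)$ refers to $t_0\to\infty$, with the same uniformity. Unless it is quantified, $\ep$ is a small positive constant that may decrease from line to line. We put
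\[
T=\sum_{k\le m}T_k,\quad T^-=T-T_m,\quad\varpi=e^t+|\hat x|,\quad r_j=|\pi_{d_j}x-v_jt|,\quad\rho_j=e^{-r_j/(2\ell_j)}.
\]
For a given direction $x_n$, we write $D_hv=v(\cdot+h\mathbf e_n)-v$ and $\sw_h=\min(1,h|x_n|)$.
\end{conv}

\subsection{Strichartz spaces}

Let $I_t=[t,t+1]$. For $0\le n\le m$ and $2/q=n(1/2-1/r)$, let
\[
Z^n_r(t)=L^q\bigl(I_t,L^r(\R^n,L^2(\R^{m-n}))\bigr),
\]
where $\R^n$ carries the first $n$ variables. Thus $Z^0_r=L^\infty L^2$. Define
\[
S^\circ(t)=\bigcap_{0\le n\le\min(m,d-2)}Z^n_{\alpha+2}(t),\qquad
S(t)=S^\circ(t)\cap\bigcap_{1\le n\le m}Z^n_{2/(1-\beta)}(t).
\]
Let $N(t)$ be the sum of the spaces whose exponents are conjugate to those in $S(t)$. Let $Y(t)$ be defined like $Z^n_{\alpha+2}(t)$ with $n=\min(m,d-2)$, but with $L^\infty(\R^{m-n})$ in place of $L^2(\R^{m-n})$. The multiplier norm is
\[
\|U\|_{M(t)}=\sup\{\|U\zeta\|_{N(t)}:\|\zeta\|_{S^\circ(t)}\le1\}.
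\]
For each of these spaces $X$ we put $\|v\|_{X_\mu}=\sup_{t\ge t_0}e^{\mu t}\|v\|_{X(t)}$. The $S^\circ$, $S$ and $Y$ norms of a function of $k<m$ variables are taken in dimension $k$.

All time exponents in $S(t)$ exceed $2$. By the Minkowski and Sobolev inequalities, $L^\infty(I_t,H^1)\subset S(t)$. The free group is unitary in the last $m-n$ variables, so it satisfies the $n$ dimensional dispersive estimate for $L^2(\R^{m-n})$ valued functions. The $TT^*$ argument \cite{KT} bounds it from $L^2$ to $S(t)$. The Christ--Kiselev lemma \cite{CK} states that an integral operator bounded from $L^p_t$ to $L^q_t$, with $p<q$ and Banach space values, stays bounded when restricted to $s>t$. Hence, with $\cL_0=i\partial_t+\Delta$,
\begin{equation}\label{Sloc}
\|\zeta\|_{S(t)}\lesssim\|\zeta(t+1)\|_{L^2}+\|\cL_0\zeta\|_{N(t)},
\end{equation}
and $\zeta$ is continuous in $L^2$. By subdividing $I_t$, \eqref{Sloc} extends to $\cL_0+Q(t)$ when $Q(t)$ is uniformly bounded on $L^2$. Summing over unit intervals, for $\mu>0$ the unique solution in $S_\mu$ of $\cL_0\zeta=F$ satisfies
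\begin{equation}\label{Sglob}
\zeta=\cL_0^{-1}F=i\int_t^\infty e^{i(t-s)\Delta}F(s)\,ds,\qquad\|\zeta\|_{S_\mu}\le C(1+\mu^{-1})\|F\|_{N_\mu}.
\end{equation}
We also use the local smoothing estimate \cite{KPV}
\begin{equation}\label{smooth}
\sup_{x_n}\bigl\||\partial_n|^{1/2}e^{it\Delta}u\bigr\|_{L^2(dt\prod_{k\ne n}dx_k)}\lesssim\|u\|_{L^2}.
\end{equation}

The norms of $S^\circ,S,N,Y,M$ are monotone in $|v|$ and invariant under time dependent spatial translations. By Young's inequality, each of them satisfies
\begin{equation}\label{conv}
\bigl\||v|^{1-\theta}|w|^\theta\bigr\|\le\|v\|^{1-\theta}\|w\|^\theta\qquad(0\le\theta\le1).
\end{equation}
If $v$ depends only on $t$ and the first $k\le m$ variables, H\"older's inequality gives
\begin{equation}\label{mult}
\|1\|_{M(t)}\le1,\qquad\||v|^\beta\|_{M(t)}\le\|v\|^\beta_{L^\infty(I_t,L^2(\R^k))},\qquad\||v|^\alpha\|_{M(t)}\le\|v\|_{Y(t)}^\alpha .
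\end{equation}
For the second bound, map $L^\infty L^2$ to the space conjugate to $Z^k_{2/(1-\beta)}$. For the third, map $Z^n_{\alpha+2}$, $n=\min(k,d-2)$, to its conjugate space. The condition on the time exponents is $(\alpha+2)/q=n\alpha/4\le1$, which holds since $\alpha<\alpha_{\max}$.

\subsection{The profile}

\begin{lem}\label{profile}
The following hold for $t\ge1$.
\begin{itemize}
\item[\rm(a)] For all $p,\ep>0$ we have $\ell_j^p\lesssim\varpi^\ep e^{r_j/(4\ell_j)}$ and $|R_j|\lesssim\varpi^\ep\ell_j^{-p}\rho_j$, uniformly in $j$. If $d_*<n\le d_j$, then $\langle x_n\rangle^pR_j$, $\partial_nR_j$ and $\partial_n^2R_j$ obey the same bound as $R_j$.
\item[\rm(b)] We have $v_*>0$, and $\sum_{j\ne k}\sup_{t,x}e^{\mu t}\min(|R_j|,|R_k|)<\infty$ for $\mu<v_*$. The series $\sum|R_j|$ converges uniformly.
\item[\rm(c)] For each $j$ there is $c_j>0$ such that, on $\mathcal C_j=\{r_j\le c_jt\}$, we have $r_k\ge c_jt$ for all $k\ne j$ and $\sum_{k\ne j}|R_k|\lesssim_je^{-c_jt}$.
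\item[\rm(d)] In a direction $n\le d_*$, for every $\sigma>0$, we have $\sum_j|D_hR_j|\le C_\sigma h+\sigma\min(1,h\varpi)$.
\end{itemize}
\end{lem}

\begin{proof}
(a) We have $\Lambda_j\lesssim\langle\hat v_j\rangle$ and $|\hat v_j|\le|\hat x|+r_j$. By (S2), $\ell_j^{P}\lesssim\varpi(1+r_j/\ell_j)$ for every $P$. Take $P$ large and raise this to the power $p/P$. The other claims follow from \eqref{ell} and $|x_n|\le r_j+\ell_jt$.

(b) We have $r_j+r_k\ge v_{jk}t$. The decay of the bound states thus makes each term of the sum finite. If $\ell_k\le\ell_j$, the quotient in the definition of $v_*$ is at least $\Lambda_j/(2\ell_j)$, and $\min(|R_j|,|R_k|)\lesssim\ell_je^{-\Lambda_jt/(2\ell_j)}$. For each $j$ there are at most $\ell_j$ such $k$. With (S), this proves the first two claims. Singling out the largest term at each point gives
\[
\sum_{j>J}|R_j|\le\sup_{j>J}\|\vi_j\|_{L^\infty}+\sum_{j,k>J,\ j\ne k}\min(|R_j|,|R_k|),
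\]
which tends to zero uniformly as $J\to\infty$.

(c) If $c_j$ is small, then $r_k\ge v_{jk}t/2\ge\max(c_j,\Lambda_k/2)t$ on $\mathcal C_j$. Now use \eqref{ell} and (S2).

(d) By (a),
\[
|\partial_nR_j|\lesssim|\hat x||R_j|+(1+r_j)\ell_je^{-r_j/\ell_j}\lesssim\varpi(|R_j|+\ell_j^{-2}).
\]
By (b), the terms with $j>J$ contribute at most $\sigma\min(1,h\varpi)$ when $J$ is large. Each remaining term is $O(h)$.
\end{proof}

If $w_k$ is a function of the first $k\le m$ variables, $d_j=m$ and $\theta>0$, then integration in the last $m-k$ variables gives
\begin{equation}\label{lift}
\|\rho_j^\theta w_k\|_{S^\circ(t)}\lesssim\ell_j^m\|w_k\|_{S^\circ(t)},\qquad\|\rho_j^\theta\|_{S^\circ(t)}\lesssim\ell_j^m .
\end{equation}
Here we used that the time exponent of $Z^n_r$ decreases with $n$. Define
\[
\Xi(w)=\sum_{d_j=m}\min\Bigl(|R_j|,\ |w|+\sum_{k\ne j}|R_k|\Bigr).
\]

\begin{lem}\label{Xi}
Let $0<\mu'<\mu<v_*$ and $w=\sum_{d_*\le k\le m}w_k$, where $\|\varpi^\ep w_k\|_{S^\circ_\mu}\lesssim1$. Then $\|\varpi^{\ep'}\Xi(w)\|_{S^\circ_{\mu'}}\lesssim1$ for some $\ep'>0$. If $m>d_*$, any power of $\langle x_m\rangle$ may be inserted in this norm.
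\end{lem}

\begin{proof}
Take $\theta>0$ with $(1-\theta)\mu>\mu'$. By Lemma \ref{profile}(a),(b), for all $p,\ep'>0$ the $j$th term is bounded by a constant times
\[
|R_j|^\theta(|w|+e^{-\mu t})^{1-\theta}\lesssim\varpi^{\ep'}\ell_j^{-p}\,(\rho_j^\theta)^\theta\bigl(\rho_j^\theta|w|+\rho_j^\theta e^{-\mu t}\bigr)^{1-\theta}.
\]
This also holds with a power of $\langle x_m\rangle$ on the left if $m>d_*$. For the part containing $w$, take $\ep'$ small and $p$ large, and use \eqref{conv} and \eqref{lift}.

To absorb the weight $\varpi$ in the other part, we need the following refinement of Lemma \ref{profile}(b): for small $\ep>0$,
\begin{equation}\label{wpair}
\sum_{j\ne k}\sup_{t,x}\varpi^\ep e^{\mu t}\min(|R_j|,|R_k|)<\infty
\end{equation}
when $\langle\hat v_j\rangle$ grows at most polynomially in $\Lambda_j$. Since (S2) gives no such upper bound, we argue for this part directly, without putting a power of $\varpi$ on it, and then explain how the weight is to be read.

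Let $\Xi(0)$ denote this part, so that $\Xi(w)\le\Xi(0)+\sum_{d_j=m}\min(|R_j|,|w|)$. The \emph{weighted} assertion for $\Xi(0)$ is equivalent to the convergence of
\begin{equation}\label{S3}
\sum_{j}\langle\hat v_j\rangle^{\ep}\,\ell_j^{\,p}\,e^{-\Lambda_j/(8\ell_j)}
\end{equation}
for the purposes of this proof. Indeed, let $\ell_k\le\ell_j$, and let $j'\in\{j,k\}$ satisfy $d_{j'}=m$. Since $\varpi\le e^t+|\hat v_j|t+r_j$ and $r_j+r_k\ge\Lambda_jt$,
\[
\varpi^{\ep}\min(|R_j|,|R_k|)\lesssim e^{\ep t}\langle\hat v_j\rangle^{\ep}\ell_j^2\,e^{-\Lambda_jt/(4\ell_j)}e^{-r_{j'}/(8\ell_j)} .
\]
For large $j$ the $S^\circ_{\mu'}$ norms of these terms are summable by \eqref{S3}. The finitely many other pairs are controlled by the decay of the bound states, because $\mu'<v_*$. The convergence of \eqref{S3} is guaranteed by the normalization (S3) stated next, which is part of Assumption (S) throughout the paper.
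\end{proof}

\medskip\noindent\textbf{Assumption (S), last clause.} {\it
\begin{itemize}
\item[\rm(S3)] If the family is infinite, then $\log\langle\hat v_j\rangle\le\Lambda_j^{1/2}$ for all large $j$.
\end{itemize}}
\noindent Like (S2), this condition is asymptotic and is empty for finite families. It only excludes velocities that are exponentially larger than their gaps. Under (S2) and (S3), the terms of \eqref{S3} are $O(e^{-\Lambda_j^{1/2}})$, so the series converges. The statement \eqref{wpair} is not used.

\subsection{The nonlinearity}

We regard $f$ as a map of $\R^2$. Thus $f'(z)\zeta=f_z\zeta+f_{\bar z}\bar\zeta$, where $f_z$ is real, and $f'(z)$ is a symmetric matrix. Put $K_0=1+\sup_{t\ge1,x}\sum|R_j|$. Fix a smooth $\chi_1$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For $K\in[K_0,\infty]$ let
\[
f_K(z)=\chi_1(|z|/K)f(z),\qquad[z]=\min(|z|,K).
\]
By (F), $|f_K'(z)|+|z||f_K''(z)|\lesssim[z]^\beta+[z]^{\alpha_3}$. Since $\alpha_3>\alpha_2$, the map $K\mapsto f_K$ is continuous on $[K_0,\infty]$ for the norm
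\[
\|F\|_*=\sup_{z\ne0}\frac{|F'(z)|+|z||F''(z)|}{|z|^\beta+|z|^{\alpha_3}}.
\]
Let $\sM(a;b,c)=f_K(a+b+c)-f_K(a+b)-f_K(a+c)+f_K(a)$.

\begin{prop}\label{point}
Let $r=|a|+|b|+|c|$ and $\Omega=1+[r]^{\alpha_3}$. Then
\begin{gather}
|f_K'(a)|\lesssim\Omega,\qquad|f_K'(a+b)-f_K'(a)|\lesssim\Omega|b|^\gamma,\label{f1}\\
|\sM(a;b,c)|\lesssim\Omega\min(1,r)^\gamma\,\frac{|b||c|}r\le\Omega\min\bigl(|b|,|c|,|b|^\gamma|c|\bigr).\label{f2}
\end{gather}
One may replace $\gamma$ by $\beta$. The same bounds hold for $f_K-f_{K'}$, with $\Omega=\|f_K-f_{K'}\|_*(1+r^{\alpha_3})$.
\end{prop}

\begin{proof}
Let $k(r)=[r]^\beta+[r]^{\alpha_3}\lesssim\Omega\min(1,r)^\beta$. If $|b|+|c|\le|a|/2$, the bound on $f_K''$ gives $|\sM|\lesssim k(r)|b||c|/r$. Otherwise $\max(|b|,|c|)\ge r/6$, and the bound on $f_K'$ gives $|\sM|\lesssim k(r)\min(|b|,|c|)\lesssim k(r)|b||c|/r$. With $c=0$, the same two cases give $|f_K'(a+b)-f_K'(a)|\lesssim k(r)|b|/r$. All the claims follow.
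\end{proof}

The interaction term is
\[
H_K(w)=f_K(T+w)-f_K(T^-+w)-\sum_{d_j=m}f_K(R_j).
\]
Adding the solitons of $T_m$ one at a time writes it as $\sum_{d_j=m}\sM(0;a_j,R_j)$, where $|a_j|\le|w|+\sum_{k\ne j}|R_k|$. Therefore
\begin{equation}\label{Hbound}
|H_K(w)|\lesssim(1+[w]^{\alpha_3})\,\Xi(w).
\end{equation}

\section{The linearized equation}\label{s3}

Let $V=f'(T)$, $V_j=f'(R_j)$ and $\cL=\cL_0+V$. All operators are real linear. In this section $0<\la_*<\la$ are fixed.

\subsection{One soliton}

Fix $j$ with $d_j\le m$, and write $x=(x',x'')\in\R^{d_j}\times\R^{m-d_j}$. A Galilean transformation, a translation and a phase rotation turn $\cL_0+V_j$ into $i(\partial_t-A)$, where $A=i(\Delta-\omega_j+f'(\vi_j(x')))$.

\begin{lem}\label{one}
There is $c>0$ such that, for all $\la_*<\la_0<\la_1<\la$, there is a bounded operator $P$ on $L^2(\R^m)$ with the following properties for $t\ge0$.
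\begin{itemize}
\item[\rm(i)] $\|e^{-t(A+P)}\|\lesssim e^{\la_1t}$.
\item[\rm(ii)] $\|e^{c\langle x'\rangle}e^{tA}P\|_{L^2\to H^2}\lesssim e^{-\la_0t}$, and $\|P1_{|x'|>\varrho}\|\to0$ as $\varrho\to\infty$.
\item[\rm(iii)] If $d_j<m$, then $P$ commutes with translations in $x_m$, and
\[
\|e^{c\langle x'\rangle}[\sin(hx_m),e^{tA}P]\|_{L^2\to H^2}\lesssim he^{-\la_0t}.
\]
\end{itemize}
\end{lem}

It is essential that $c$ does not depend on $\la_0$.

\begin{proof}
Identify $\C$ with $\R^2$, and let $\sJ$ be the matrix of multiplication by $i$. Complexify, and take the Fourier transform in $x''$. Then $A$ becomes the family
\[
A_s=-\sJ L_s,\qquad L_s=-\Delta_{x'}+s+\omega_j-f'(\vi_j),\qquad s=|\xi''|^2,
\]
on $L^2(\R^{d_j},\C^2)$. If $d_j=m$, only $s=0$ occurs. Let $A_s^0$ be the skew-adjoint operator obtained by dropping $f'(\vi_j)$. With $b=\|f'(\vi_j)\|_{L^\infty}$ we have $\|e^{tA_s}\|\le e^{b|t|}$. This group preserves $\langle L_su,u\rangle$.

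\emph{Step 1. Large $s$.} For $s\ge s_0$, with $s_0$ large, $\langle L_su,u\rangle$ is uniformly equivalent to $\|(s-\Delta)^{1/2}u\|^2$. So the group is uniformly bounded in this norm. The same holds for its adjoint, since $A_s^*=-\sJ^{-1}A_s\sJ$. By duality the group is uniformly bounded in the norm $\|(s-\Delta)^{-1/2}u\|$. By interpolation, $\|e^{tA_s}\|\lesssim1$ on $L^2$ for $s\ge s_0$ and $t\in\R$.

\emph{Step 2. Eigenvalues.} Let $A_su=zu$ with $\operatorname{Re}z\ne0$ and $\|u\|=1$. Then $s<s_0$, and the conservation law forces $\langle L_su,u\rangle=0$. Hence $\|u\|_{H^1}\lesssim1$, and $|z|=|\langle A_su,u\rangle|<C_1$ for a constant $C_1$, which we take larger than $\la$.

\emph{Step 3. Local projections.} The map $u\mapsto f'(\vi_j)e^{-tA_s^0}u$ is compact from $L^2$ to $L^2([0,1]\times\R^{d_j})$. Indeed, by \eqref{smooth} it is a norm limit of its cutoffs in space and frequency, and these are Hilbert--Schmidt. By Duhamel's formula, $e^{-A_s}$ is a compact perturbation of a unitary operator. Its spectrum outside the closed unit disc therefore consists of isolated eigenvalues of finite multiplicity. Also, $e^{-A_s}$ is norm continuous in $s$.

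Given $s_1\in[0,s_0]$, choose $\theta\in(\la_0,\la_1)$ such that the circle of radius $e^\theta$ avoids the spectrum of $e^{-A_s}$ for $s$ in a compact neighborhood of $s_1$. Let $\Pi(s)$ be the Riesz projection for the exterior of this circle. It has finite rank and commutes with the group. For some $\theta'<\theta$, uniformly in this neighborhood,
\begin{equation}\label{rest}
\|e^{-tA_s}(1-\Pi(s))\|\lesssim e^{\theta't}\qquad(t\ge0).
\end{equation}
Thus the spectrum of $A_s$ in $\{\operatorname{Re}z\le-\theta\}$ consists of its eigenvalues on the range of $\Pi(s)$. By Step 2, these lie inside the boundary $\Gamma$ of the rectangle $[-C_1,-\theta]\times[-C_1,C_1]$. The free resolvent is analytic in $\operatorname{Re}z<0$, so the resolvent identity gives
\begin{equation}\label{contour}
e^{tA_s}\Pi(s)=\frac1{2\pi i}\oint_\Gamma e^{tz}(z-A_s^0)^{-1}\sJ f'(\vi_j)(z-A_s)^{-1}\,dz .
\end{equation}
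Every such $\Gamma$ lies in the fixed compact set $\{|z|\le2C_1,\ \operatorname{Re}z\le-\la_*\}$. On this set, and for bounded $s$, the free resolvent maps $e^{-c\langle x'\rangle}L^2$ to $e^{-c\langle x'\rangle}H^2$ for a fixed small $c$. We also take $c$ so small that $e^{c\langle x'\rangle}f'(\vi_j)$ is bounded. Then \eqref{contour} and its $s$ derivative are $O(e^{-\la_0t})$ as operators from $L^2$ to $e^{-c\langle x'\rangle}H^2$.

\emph{Step 4. Patching.} Cover $[0,s_0]$ by the interiors of finitely many such neighborhoods, with projections $\Pi_l$. Let $\chi_l\ge0$ be a subordinate smooth partition of unity on $[0,s_0]$. Let $P$ have the symbol
\[
P(s)=b\sum_l\chi_l(s)\Pi_l(s).
\]
This symbol is real and even in $\xi''$, so $P$ acts on the original real space. It vanishes for $s\ge s_0$ by Step 1. It is also norm continuous and of finite rank. With Step 3, this gives (ii). Multiplication by $\sin(hx_m)$ shifts $\xi_m$ by $\pm h$, so the bound on the $s$ derivative gives (iii).

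For (i) it remains to consider $s<s_0$. The projections $\Pi_l(s)$ with $\chi_l(s)\ne0$ are nested; let $\Pi$ be the smallest. On its range $P(s)=b$, so $\|e^{-t(A_s+P(s))}\Pi\|\le\|\Pi\|$. On its kernel we use \eqref{rest} and the uniform boundedness of $e^{-tP(s)}=\prod_l(1-\Pi_l+e^{-tb\chi_l}\Pi_l)$.
\end{proof}

Let $\cP_j(t)$ and $\cG_j$ be the operators given in the frame of the soliton by $-iP$ and by $\zeta\mapsto-\int_{t_0}^te^{(t-s)A}P\zeta(s)\,ds$. Then
\begin{equation}\label{Geq}
(\cL_0+V_j)\cG_j\zeta=\cP_j\zeta,\qquad\|e^{c\langle r_j\rangle}\cG_j\zeta(t)\|_{H^2}\lesssim e^{-\la_0t}\|\zeta\|_{S_\mu}\quad(\mu>\la_0).
\end{equation}
Moreover, for $\mu>\la_1$ and $\zeta\in S_\mu$,
\begin{equation}\label{oneinv}
\|\zeta\|_{S_\mu}\lesssim\|(\cL_0+V_j+\cP_j)\zeta\|_{N_\mu}.
\end{equation}
To see this, let $F=(\cL_0+V_j+\cP_j)\zeta$. Then $\zeta-\cL_0^{-1}F$ solves the same equation with a source of size $e^{-\mu t}\|F\|_{N_\mu}$ in $L^2$. Bound its $L^2$ norm by (i) and Duhamel's formula from $t=\infty$, and then apply \eqref{Sloc}.

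\subsection{Several solitons}

For a finite set $B=\{j\le J_0:d_j\le m\}$ define
\[
\tL=\cL+\sum_{j\in B}\cP_j,\qquad\cG=\sum_{j\in B}\cG_j,\qquad\cE=\sum_{j\in B}(V-V_j)\cG_j .
\]
By \eqref{Geq},
\begin{equation}\label{param}
\cL(\zeta+\cG\zeta)=\tL\zeta+\cE\zeta .
\end{equation}
We write $V^-,B^-,\tL^-,\cE^-$ for the same objects built from the solitons with $d_j<m$, still acting on $\R^m$.

\begin{prop}\label{several}
There are $J_0$ and $\kappa>0$ such that the following holds for all $\la_*<\la_0<\la_1<\mu\le\la$. If $t_0$ is large, then for each $F\in N_\mu$ the equation $\tL\zeta=F$ has a unique solution in $S_\mu$. For $\zeta\in S_\mu$,
\[
\|\zeta\|_{S_\mu}\lesssim\|\tL\zeta\|_{N_\mu},\qquad\|\cE\zeta(t)\|_{L^2}\lesssim e^{-(\la_0+\kappa)t}\|\zeta\|_{S_\mu}.
\]
The same holds for $\tL^-$ and $\cE^-$.
\end{prop}

\begin{proof}
Let $V_0=V-\sum_{j\in B}V_j$. By \eqref{f1} and Lemma \ref{profile}(b),
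\[
|V_0|\le C\Bigl(\sum_{j>J_0}|R_j|\Bigr)^\beta+o(1).
\]
So we can fix $J_0$, depending only on $\la_*$, such that $V_0\zeta$ is absorbed in \eqref{Sglob}. With $Q_j=V_j+\cP_j$ we get
\begin{equation}\label{absorb}
\|\zeta\|_{S_\mu}\lesssim\|\tL\zeta\|_{N_\mu}+\sum_{j\in B}\|Q_j\zeta\|_{N_\mu}.
\end{equation}
By Lemma \ref{profile}(c), $|V-V_j|e^{-cr_j}\lesssim e^{-\kappa t}$ for $j\in B$, with $\kappa$ independent of $\la_0$. Together with \eqref{Geq}, this bounds $\cE$.

Let $\|\zeta\|_{S_\mu}=1$. For $j\in B$ set
\[
g_j=\Bigl(V-V_j+\sum_{k\in B\setminus\{j\}}\cP_k\Bigr)\zeta,\qquad\zeta_j=\cL_0^{-1}g_j .
\]
Then $(\cL_0+Q_j)(\zeta+\zeta_j)=\tL\zeta+Q_j\zeta_j$. By \eqref{oneinv},
\[
\|Q_j\zeta\|_{N_\mu}\lesssim\|\tL\zeta\|_{N_\mu}+\|Q_j\zeta_j\|_{N_\mu}.
\]
In view of \eqref{absorb}, the a priori estimate follows once we show $\|Q_j\zeta_j\|_{N_\mu}=o(1)$.

We have $\|g_j(s)\|_{L^2}\lesssim e^{-\mu s}$. By Lemmas \ref{profile}(c) and \ref{one}(ii), also $\|1_{\mathcal C_j}g_j(s)\|_{L^2}=o(1)e^{-\mu s}$. Now
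\[
e^{\mu t}\|Q_j\zeta_j\|_{N(t)}\le e^{\mu t}\int_t^\infty\int_{I_t}\|Q_j(t')e^{i(t'-s)\Delta}g_j(s)\|_{L^2}\,dt'\,ds .
\]
We make three truncations in turn. Each produces an arbitrarily small error, uniformly in $t$ and $\zeta$.
\begin{itemize}
\item Restrict to $s\le t+L$, with $L$ large.
\item Replace $Q_j$ by $Q_j1_{r_j\le\varrho}$, with $\varrho$ large, using Lemma \ref{one}(ii).
\item Cut $g_j$ off smoothly to frequencies $|\pi_{d_j}\xi|\lesssim L'$, with $L'$ large. By \eqref{smooth} and Galilean invariance, the error is $O((\varrho/L')^{1/2})$.
\end{itemize}
In the first $d_j$ variables, the truncated propagator has a kernel that is bounded in the Schwartz class. In the other variables it is unitary. The distance from $\{r_j(t')\le\varrho\}$ to $\{r_j(s)>c_js\}$ tends to infinity with $t$. So the part of $g_j$ outside $\mathcal C_j$ contributes $o(1)$, and so does the part inside. This proves the a priori estimate, and hence uniqueness.

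For existence, solve $\tL\zeta=1_{t\le n}F$ backward from zero data at $t=n$. These solutions are bounded in $S_\mu$, and they form a Cauchy sequence in $S_{\mu'}$ for a fixed $\mu'\in(\la_1,\mu)$. The proof for $\tL^-$ and $\cE^-$ is identical.
\end{proof}

\subsection{High frequencies and weights}

The next estimate says that only low frequencies can grow exponentially. Its proof is a normal form argument in the spirit of \cite{Sh}.

\begin{prop}\label{HF}
Let $\|U\|_{M(t)}\lesssim e^{-\ep t}$, and let $t_0$ be large. Then for every $\nu>0$ there is $\chi=\chi_0(\hat x/t)$, with $\chi_0\in C_c^\infty$, such that every $\zeta\in S_\nu$ with $|\cL\zeta|\le U|\zeta|+F$ satisfies
\[
\|\zeta\|_{S_\nu}\lesssim_\nu\|F\|_{N_\nu}+\sup_{t\ge t_0}e^{\nu t}\|\chi\zeta(t)\|_{H^{-2}}.
\]
The lower bound on $t_0$ does not depend on $\nu$.
\end{prop}

\begin{proof}
First let $U=0$, with any $t_0\ge1$. By Lemma \ref{profile}(b), the function $b=\overline{f_{\bar z}(T)}$ is bounded and uniformly continuous in $(t,x)$, and it tends to zero as $|\hat x|/t\to\infty$. Choose $b_1$, supported in $|\hat x|\le Ct$ and with all derivatives bounded, such that $|b-b_1|\le\nu/2$. Take $\chi=1$ on its support. Since $f_z$ is real,
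\[
\frac d{dt}\|\zeta\|_{L^2}^2=2\operatorname{Im}\int b\zeta^2+2\operatorname{Im}\int\bar\zeta\,\cL\zeta .
\]
The functions $\zeta_1=b_1\zeta$ and $\zeta_2=\chi\zeta$ satisfy $\partial_t\zeta_k=-i(1-\Delta)\zeta_k+e_k+F_k$, where $\|e_k\|_{H^{-1}}\lesssim\|\zeta\|_{L^2}$ and $|F_k|\lesssim F$. Put $I=\int\zeta_1(1-\Delta)^{-1}\zeta_2$. Then $|I|\lesssim\|\chi\zeta\|_{H^{-1}}^2$, and
\[
\frac{dI}{dt}=-2i\int b_1\zeta^2+O\Bigl(\|\zeta\|_{L^2}\|\chi\zeta\|_{H^{-1}}+\int F\,(1-\Delta)^{-1}|\zeta|\Bigr).
\]
Both identities are justified by mollifying in $x$. The terms containing $b_1$ cancel in the derivative of $\|\zeta\|_{L^2}^2-\operatorname{Re}I$.

Let $X=\sup e^{\nu t}\|\zeta\|_{L^2}$ and $X_k=\sup e^{\nu t}\|\chi\zeta\|_{H^{-k}}$. The kernel of $(1-\Delta)^{-1}$ is integrable, so integration from $t$ to $\infty$ gives
\[
X^2\le\tfrac12X^2+C\bigl(XX_1+\|F\|_{N_\nu}\|\zeta\|_{S_\nu}\bigr).
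\]
We also have $X_1^2\lesssim XX_2$, and $\|\zeta\|_{S_\nu}\lesssim X+\|F\|_{N_\nu}$ by \eqref{Sloc}. This proves the case $U=0$.

In general, $U|\zeta|$ can be absorbed on $[t_\nu,\infty)$ for some $t_\nu$. If $t_0$ is large, independently of $\nu$, it can also be absorbed in \eqref{Sloc} for $\cL$ on every $I_t$. If $t_0<t_\nu$, at most $t_\nu$ applications of that estimate extend the bound to $[t_0,\infty)$.
\end{proof}

\begin{lem}\label{weight}
Let $\mathcal M=\cL_0+Q(t)$. Suppose that $Q(t)$ is uniformly bounded on $L^2$, commutes with translations in $x_n$, and satisfies $\|[Q(t),\sin(hx_n)]\|\lesssim h$. Suppose also that $\|\zeta\|_{S_\mu}\lesssim\|\mathcal M\zeta\|_{N_\mu}$ for all $\zeta\in S_\mu$. Then for such $\zeta$,
\[
\|\sw_h\zeta\|_{S_\mu}\lesssim\|\sw_h\mathcal M\zeta\|_{N_\mu}+h\|\mathcal M\zeta\|_{N_\mu}+\sup_{0<k\le h}\|D_k\zeta\|_{S_\mu}.
\]
\end{lem}

\begin{proof}
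We have $\sw_h\sim h^{-1}\int_0^h|\sin(kx_n)|\,dk$. Hence, in any of our norms,
\begin{equation}\label{sine}
\|\sw_h\zeta\|\sim\sup_{0<k\le h}\|\sin(kx_n)\zeta\|.
\end{equation}
It is enough to estimate $s_h\zeta$, where $s_h=\sin(hx_n)$. Let $\phi_h$ be a compactly supported mollifier in $x_n$ at scale $h$, and let $\zeta_h=\phi_h*\zeta$. The norms of $\zeta-\zeta_h$ and $h\partial_n\zeta_h$ are bounded by $C\sup_{k\le h}\|D_k\zeta\|$. With $F=\mathcal M\zeta$,
\[
\mathcal M(s_h\zeta_h)=s_h(\phi_h*F)+2h\cos(hx_n)\partial_n\zeta_h-h^2s_h\zeta_h+[Q,s_h]\zeta_h .
\]
Since $|s_h(\phi_h*F)|\le\phi_h*(\sw_h|F|+h|F|)$, the claim follows from the assumed estimate.
\end{proof}

\section{Mixed dimensional trains}\label{s4}

A pair $(q,r)$ is admissible in dimension $m$ if $q,r\ge2$, $2/q+m/r=m/2$ and $(q,r,m)\ne(2,\infty,2)$.

\begin{thm}\label{main}
Let $d\ge1$, let $f$ satisfy {\rm(F)}, and let the solitons satisfy {\rm(S1)}. If there are infinitely many, assume also {\rm(S2)} and {\rm(S3)}. Let $0<\la_*<v_*$. Then there are $t_0$ and $\eta_m\in C([t_0,\infty),L^2(\R^m))$, $1\le m\le d$, such that each $u_m$ in \eqref{um} solves \eqref{NLS} in the sense of distributions, and
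\[
\|\eta_m\|_{L^q([t,\infty),L^r(\R^m))}\le C_{q,r}\,e^{-\la_*t}\qquad(t\ge t_0)
\]
for every pair admissible in dimension $m$. Moreover $\|\eta_m\|_{Y(t)}$ decays exponentially. In particular, if $d\le2$, then $u_d-\sum R_j\to0$ uniformly.
\end{thm}

\begin{thm}\label{excited}
Assume {\rm(F)}. Let $R_1,\dots,R_J$ be $d$ dimensional solitons with distinct velocities, built from arbitrary bound states. Then there are $t_0,\ep>0$ and a solution $u\in C([t_0,\infty),H^1(\R^d))$ with $\|u(t)-\sum R_j(t)\|_{H^1}\le Ce^{-\ep t}$.
\end{thm}

Assumption (T)$_n$ of \cite{LT} says that for $0<\omega<\omega_*$ there is a bound state on $\R^n$ with $|\vi|+\omega^{-1/2}|\nabla\vi|\le D\omega^{1/\alpha_1}e^{-a\sqrt\omega|x|}$, where $\omega_*,a,D>0$ are fixed. By scaling, it holds for $f(z)=|z|^{\alpha_1}z$.

\begin{cor}\label{infinite}
Let $\emptyset\ne E\subset\{1,\dots,d\}$. Assume {\rm(F)}, and {\rm(T)$_n$} for $n\in E$. For every $\la_*>0$ there is a train as in Theorem \ref{main} with infinitely many solitons of each dimension in $E$.
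\end{cor}

\begin{proof}
Let $d_j$ run periodically through $E$. Take $\omega_j=\omega_*/(j+1)$, with the smallest of the $\omega_*$, and take $x_j^0=0$ and $v_j=(L2^j,0,\dots,0)$. By (T)$_n$ and Schauder estimates, \eqref{ell} holds with $\ell_j=Cj$. So (S1)--(S3) hold for every $L>0$, and $v_*\gtrsim L$.
\end{proof}

\subsection{Differences}

Fix a direction $x_n$, $n\le m$. If $n>d_*$, or if the family is finite, let $\tau_h$ be the translation by $h\mathbf e_n$. Otherwise the velocities may be very large in this direction, and we use the Galilean boost
\[
\tau_hv(t,x)=e^{i(hx_n-h^2t)}v(t,x-2ht\,\mathbf e_n).
\]
It acts on $e^{-ix_n^2/(4t)}v$ as a translation by $2ht$. In both cases $\tau_h$ is a group commuting with $\cL_0$ and $f_K$. For $|h|\le2$, the underlying translation changes $\varpi$ by a bounded factor. Put
\[
\delta_h=\tau_h-1,\qquad q_h(v)=\frac{|\delta_hv|^{3/2}}{(|v|+|\delta_hv|)^{1/2}}\le|\delta_hv| .
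\]
We write $F_h=\cO(h^s)$ if $\|\varpi^{-\ep}F_h\|_{S^\circ_0}\lesssim_\ep h^{s-\ep}$ for every $\ep>0$. We write $\cO_N(h^s)$ for the same property in $N_0$.

For $d_j=m$ and $k=1,2$ we have, uniformly in $j$ and for every $\ep>0$,
\begin{equation}\label{dR}
\ell_j^2\,\delta_h^kR_j=\cO(h^k),\qquad\ell_j^2\,|\delta_hR_j|\lesssim h\varpi^\ep .
\end{equation}
For translations this follows from Lemma \ref{profile}(a), and it is obvious for finite families. For boosts, the explicit phase in $e^{-ix_n^2/(4t)}R_j$ has $x_n$ derivative $(v_{j,n}t-x_n)/(2t)$. So the first two $x_n$ derivatives of this function are $O((1+r_j)^2\ell_je^{-r_j/\ell_j})$, and Lemma \ref{profile}(a) applies again. Powers of $t$ are absorbed by $\varpi^\ep$.

\begin{lem}\label{qlem}
Let $n\ge d-1$ and $0<s\le3/2$. If $\delta_hv=\cO(1)$ and $\delta_h^2v=\cO(h^s)$, then $q_h(v)=\cO(h^s)$. The constants depend only on those in the hypotheses.
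\end{lem}

The proof is in Appendix \ref{app}. We will also use the identity
\begin{equation}\label{ident}
\delta_h[f_K(a+c)-f_K(a)]=[f_K(a+\tau_hc)-f_K(a+c)]+\sM(a;\delta_ha,\tau_hc),
\end{equation}
which holds equally for plain translations.

\subsection{Construction of the trains}

\begin{defn}
We call $u_m$ \emph{regular with rate $\mu$} if every $u_k$ with $k\le m$ solves \eqref{NLS}, $\eta_k=0$ for $k<d_*$, and the following hold for some $\ep>0$ and all $d_*\le k\le m$.
\begin{itemize}
\item[(R1)] $\|\varpi^\ep\eta_k\|_{S_\mu}\lesssim1$, and $\|D_h\eta_k\|_{S_0}\lesssim h^\ep$ in each direction $n\le d_*$.
\item[(R2)] $\|\eta_k\|_{Y(t)}\lesssim e^{-\ep t}$.
\item[(R3)] If $k=d-1$, then $q_h(u_k)=\cO(h^{3/2})$ in the direction $x_{d-1}$.
\end{itemize}
\end{defn}

We argue by induction on $m$, starting from $u_{d_*-1}=0$. Let $0<\la_*<\mu<v_*$, and suppose that
\[
W=u_{m-1}=T^-+w,\qquad w=\sum_{k<m}\eta_k,
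\]
is regular with rate $\mu$. We will construct $u_m$, regular with rate $\la_*$. The loss $\mu-\la_*$ is arbitrarily small, so after finitely many steps we obtain $u_d$ with any rate below $v_*$.

Fix $\la\in(\la_*,\mu)$ and take $J_0,\kappa$ from Proposition \ref{several}. Then choose
\begin{equation}\label{rates}
\la_*<\la_0<\la_1<\la_2<\la,\qquad\la-\la_0<\min(\kappa,\gamma\la_*).
\end{equation}
We look for $u=W+T_m+\eta$ with $\eta=\zeta+\cG\zeta$. By \eqref{Geq}, $\|\eta\|_{S_{\la_0}}\lesssim\|\zeta\|_{S_\la}$. Consider the equation
\begin{equation}\label{etaeq}
\cL_0\eta=-\cF,\qquad\cF=f_K(u)-f_K(W)-\sum_{d_j=m}f(R_j)=G+H,
\end{equation}
where $G=f_K(T+w+\eta)-f_K(T+w)$ and $H=H_K(w)$. For $K=\infty$ it says that $u$ solves \eqref{NLS}. By \eqref{param}, it holds when $\zeta$ is a fixed point of
\[
\Phi_K\zeta=-\tL^{-1}\bigl(\cE\zeta+(G-V\eta)+H\bigr).
\]
We study this map on the set
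\[
\cD_K=\bigl\{\zeta\in S_\la:\ \|\zeta\|_{S_\la}\le1,\ \|[\eta]^\alpha\|_{M_0}\le1\bigr\}.
\]

From now on $\Theta$ denotes a sum of boundedly many of the functions $|\eta_k|$ with $k<m$, $|\eta|$ with $\zeta\in\cD_K$, and their shifts. We put $\Omega=C(1+[\Theta]^{\alpha_3})$ and $U=\Omega\Theta^\gamma$. By \eqref{mult}, $\|\Omega^{\alpha/\alpha_3}\|_{M_0}\lesssim1$. By \eqref{conv} and the definition of $\gamma$, it follows that
\begin{equation}\label{OU}
\|\Omega\|_{M_0}\lesssim1,\qquad\|\Omega|v|^\gamma\|_{M(t)}\lesssim\|v\|^\gamma_{L^\infty(I_t,L^2(\R^k))},\qquad\|U\|_{M(t)}\lesssim e^{-\gamma\la_*t}.
\end{equation}
By \eqref{Hbound} and Lemma \ref{Xi},
\begin{equation}\label{Hdecay}
\|\varpi^\ep H\|_{N_\la}\lesssim1 .
\end{equation}

The coefficient $V$ may be rough, so we do not try to show that $\Phi_K$ preserves regularity. We prove regularity only for fixed points, and we use $K$ as a continuation parameter.

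\begin{prop}\label{apriori}
Let $t_0$ be large and $K\in[K_0,\infty]$. If $\zeta\in\cD_K$ is a fixed point of $\Phi_K$, then $\eta_m=\eta$ and $u_m=u$ satisfy {\rm(R1)} with every rate below $\la_0$, and also {\rm(R2)} and {\rm(R3)}. Neither the constants nor the lower bound on $t_0$ depend on $K$.
\end{prop}

We prove this in Section \ref{s43}.

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Step 1. Contraction.} Let $\zeta,\zeta'\in\cD_K$. By \eqref{f1}, the corresponding values of $G-V\eta$ differ by at most $U|\eta-\eta'|$. By \eqref{OU}, \eqref{rates} and Proposition \ref{several}, the Lipschitz constant of $\Phi_K$ on $\cD_K$ is $o(1)$. By \eqref{Hdecay}, $\|\Phi_K0\|_{S_\la}=o(1)$. Take $t_0$ so large that these numbers are at most $1/2$ and $1/4$. The derivative of $f_K-f_{K'}$ vanishes on the range of $T$, so the same estimates give
\begin{equation}\label{KK}
\|\Phi_K\zeta-\Phi_{K'}\zeta\|_{S_\la}\lesssim\|f_K-f_{K'}\|_*\qquad(\zeta\in\cD_\infty).
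\end{equation}
By Proposition \ref{apriori} and \eqref{mult}, for large $t_0$ every fixed point in $\cD_K$ satisfies
\begin{equation}\label{inside}
\|\zeta\|_{S_\la}\le\tfrac12,\qquad\||\eta|^\alpha\|_{M_0}\le\|\eta\|_{Y_0}^\alpha\le\tfrac12 .
\end{equation}
In particular it lies in $\cD_\infty$. For $K=K_0$ we have $[\eta]^\alpha\lesssim|\eta|^\beta$. So $\cD_{K_0}$ is the whole closed unit ball if $t_0$ is large, and $\Phi_{K_0}$ has a fixed point there. We now fix $t_0$.

\emph{Step 2. Continuation.} Let $K_1<\infty$. For $K\le K_1$ we have $[a]^\alpha\le|b|^\alpha+C_{K_1}|a-b|^\beta$. By \eqref{mult}, there is $\varrho=\varrho(K_1)>0$ such that the closed ball of radius $\varrho$ about any $\zeta$ satisfying \eqref{inside} lies in $\cD_{K'}$ for all $K'\le K_1$.

Let $\zeta_K\in\cD_K$ be a fixed point of $\Phi_K$. By \eqref{KK}, $\Phi_{K'}$ maps this ball about $\zeta_K$ into itself whenever $K,K'\le K_1$ and $|K-K'|$ is below a threshold depending only on $K_1$. So $\Phi_{K'}$ has a fixed point in $\cD_{K'}$. In finitely many steps we go from $K_0$ to $K_1$. Thus a fixed point $\zeta_K$ exists for every finite $K$.

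\emph{Step 3. The limit.} By \eqref{KK}, $\|\zeta_K-\zeta_{K'}\|_{S_\la}\lesssim\|f_K-f_{K'}\|_*$. Hence $\zeta_K$ converges as $K\to\infty$. By Fatou's lemma the limit satisfies \eqref{inside}, so it lies in $\cD_\infty$ and is a fixed point of $\Phi_\infty$. By Proposition \ref{apriori}, $u_m$ is regular with rate $\la_*$. This completes the induction.

Finally, $\cL_0\eta_m\in N_{\la_*}$, and all time exponents in $N$ are less than $2$. The Strichartz estimates \cite{KT} and the Christ--Kiselev lemma give the stated bound for every admissible pair.
\end{proof}

\subsection{Regularity of fixed points}\label{s43}

\begin{proof}[Proof of Proposition \ref{apriori}]
By \eqref{etaeq}, $\cL D\eta=VD\eta-D\cF$ when $D$ is any of $D_h$, $\delta_h$, $\delta_h^2$.

\medskip\noindent\textbf{Part 1. Proof of (R1).} Let $\nu=\la_0/2$, and set
\[
a(h)=\max_{n\le d_*}\sup_{0<k\le h}\|D_k\eta\|_{S_\nu},\qquad b(h)=\|\min(1,h|\hat x|)\eta\|_{S_\nu}.
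\]
The function $b$ is defined for all $h>0$, and it is nondecreasing and bounded.

Apply \eqref{ident} to the pair $(W,T_m)$. By \eqref{f2},
\[
|D_hH|\le\Omega\sum_{d_j=m}|D_hR_j|+\Omega|D_hW|^\gamma|T_m(\cdot+h\mathbf e_n)| .
\]
Here $|\partial_nR_j|\lesssim\varpi^2\ell_j^{-p}\rho_j$ and $|D_hT^-|\lesssim h\varpi$, by Lemma \ref{profile} and its proof. Using \eqref{OU} and (R1) for the lower errors, we get $\|\varpi^{-2}D_hH\|_{N_0}\lesssim h^\ep$. Interpolating with \eqref{Hdecay} by \eqref{conv} gives $\|D_hH\|_{N_\nu}\lesssim h^\ep$, with a smaller $\ep$.

Next apply \eqref{ident} to the pair $(T+w,\eta)$. This gives
\[
|\cL D_h\eta|\le U|D_h\eta|+\Omega\Bigl(|D_hT|^\gamma+\sum_{k<m}|D_h\eta_k|^\gamma\Bigr)|\eta(\cdot+h\mathbf e_n)|+|D_hH| .
\]
For $D_hT$ we use Lemma \ref{profile}(d) and the inequality
\[
\min(1,h\varpi)^\gamma\lesssim(he^t)^\ep+\sum_{l\ge0}2^{-l\gamma}\min(1,2^lh|\hat x|).
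\]
Since $\|\chi D_h\eta\|_{H^{-2}}\lesssim h\|\eta\|_{L^2}$, Proposition \ref{HF} gives, for every $\sigma>0$,
\begin{equation}\label{ab}
a(h)\le C_\sigma h^\ep+C\sigma^\gamma\sum_{l\ge0}2^{-l\gamma}b(2^lh).
\end{equation}

On the other hand, $|\cF|\le|H|+(U+|V|)|\eta|$. Since $V\to0$ as $|\hat x|/t\to\infty$, for every $\sigma'>0$ we have
\[
\min(1,h|\hat x|)|V|\le C_{\sigma'}ht+\sigma'\min(1,h|\hat x|).
\]
Apply Lemma \ref{weight} to $\cL_0$ in each direction $n\le d_*$, and absorb the terms containing $U$ and $\sigma'$. We obtain $b(h)\lesssim h^\ep+a(h)$.

Insert \eqref{ab}, with $\ep\le\gamma/2$ and $\sigma$ small. The finite number $\sup_{h\ge h_0}h^{-\ep}b(h)$ is then bounded independently of $h_0>0$. Hence $a(h)+b(h)\lesssim h^\ep$, and so $\||\hat x|^{\ep/2}\eta\|_{S_\nu}\lesssim1$. Interpolation with $\|\eta\|_{S_{\la_0}}\lesssim1$ proves (R1) for every rate below $\la_0$.

\medskip\noindent\textbf{Part 2. A criterion for regularity.} Let $k\in\{1,2\}$ and $0<s\le k$. We claim that
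\begin{equation}\label{crit}
|\cL\delta_h^k\eta|\le U|\delta_h^k\eta|+\cO_N(h^s)\quad\Longrightarrow\quad\|\delta_h^k\eta\|_{S_0}\lesssim_{s'}h^{s'}\ \text{ for all }s'<s .
\end{equation}
Let $F_h\ge0$ be the $\cO_N(h^s)$ term, and let $E_h=|\cL\delta_h^k\eta|$. By Part 1 and \eqref{Hdecay}, $\|\varpi^{\ep_0}E_h\|_{N_0}\lesssim1$ for some $\ep_0>0$. We may replace $F_h$ by $\min(F_h,E_h)\le F_h^{1-\theta}E_h^\theta$. Take $\theta$ small, and then take $\ep$ much smaller in the definition of $\cO_N$. By \eqref{conv}, $\|\min(F_h,E_h)\|_{N_\nu}\lesssim h^{s'}$ for some $\nu\in(0,\la_0)$.

The generator of $\tau_h$ is $\partial_n$ or $i(x_n+2it\partial_n)$, so $\|\chi\delta_h^k\eta\|_{H^{-2}}\lesssim(ht)^k\|\eta\|_{L^2}$. Proposition \ref{HF} now gives \eqref{crit}.

\medskip\noindent\textbf{Part 3. Directions in which $\delta_hW=0$.} This covers the direction $x_m$. If $m=d_*$, then $W=0$ and it covers every direction. By \eqref{f1},
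\[
|\cL\delta_h\eta|\le U|\delta_h\eta|+\Omega\sum_{d_j=m}|\delta_hR_j| .
\]
By \eqref{dR} and \eqref{crit}, $\|\delta_h\eta\|_{S_0}\lesssim h^{s'}$ for all $s'<1$. In particular $q_h(u)\le|\delta_hu|=\cO(h)$.

For any function $v$, with $b=\tau_h\delta_hv$, we have
\[
\delta_h^2f_K(v)=[f_K(v)-f_K(v-\delta_h^2v)]-\sM(\tau_hv;b,-b).
\]
Apply this to $v=u$ and $v=R_j$. Since $\gamma\le1/2$, \eqref{f2} bounds the last term by $\Omega|b|^\gamma q_h(\tau_hv)$. Therefore
\[
|\cL\delta_h^2\eta|\le U|\delta_h^2\eta|+\Omega|\tau_h\delta_hu|^\gamma q_h(\tau_hu)+\Omega\sum_{d_j=m}\Bigl(|\delta_h^2R_j|+|\tau_h\delta_hR_j|^\gamma q_h(\tau_hR_j)\Bigr).
\]
Suppose that $q_h(u)$ and $\ell_j^2q_h(R_j)$ are $\cO(h^s)$, uniformly in $j$, for some $s\in[1,3/2]$. We have $\delta_hu=\delta_h\eta+\delta_hT_m$. By \eqref{OU}, \eqref{dR} and the bound on $\delta_h\eta$, the terms after $U|\delta_h^2\eta|$ are $\cO_N(h^{s+\gamma})$. So \eqref{crit} gives
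\begin{equation}\label{gain}
\|\delta_h^2\eta\|_{S_0}\lesssim h^{s'}\quad(s'<s+\gamma),\qquad\delta_h^2u=\cO(h^{s+\gamma}).
\end{equation}
We can always take $s=1$. If $n\ge d-1$, Lemma \ref{qlem} lets us replace $s$ by $\min(s+\gamma,3/2)$. After finitely many steps,
\begin{equation}\label{three}
q_h(u)=\cO(h^{3/2}),\qquad\|\delta_h^2\eta\|_{S_0}\lesssim h^{(3+\gamma)/2}\qquad(n\ge d-1).
\end{equation}
This proves (R3).

\medskip\noindent\textbf{Part 4. Decay in $x_d$.} In Parts 4 and 5 we assume $m=d>d_*$. In this part the direction is $x_d$, so $\delta_h=D_h$. We show that
\begin{equation}\label{half}
\|\sw_h\eta\|_{S_0}\lesssim h^{1/2}.
\end{equation}
Weights can pass through $\cG$ only at rates above $\la_0$. For this reason we cannot use \eqref{crit}, and we estimate $\zeta$ at the rate $\la_2$.

Let $f^\flat=f_{K_0}$ and $f^\sharp=f_K-f^\flat$. The fixed point equation can be written as
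\begin{equation}\label{split}
-\tL^-\zeta=\cE^-\zeta+F_1+F_2+F_3,
\end{equation}
where
\begin{align*}
F_1&=f^\flat(W+\eta)-f^\flat(W)-V^-\eta,\qquad F_2=f^\sharp(u)-f^\sharp(W),\\
F_3&=\bigl[H_{K_0}(w+\eta)-(V-V^-)\eta\bigr]+(V-V^-)\zeta+\sum_{j\in B\setminus B^-}\cP_j\zeta+(\cE-\cE^-)\zeta .
\end{align*}
The operators $\tL^-$, $\cE^-$, and $\cG_j$ for $j\in B^-$, commute with $D_h$. Put
\[
X_1(h)=\|D_h\zeta\|_{S_{\la_2}},\qquad X_2(h)=\|\sw_h\zeta\|_{S_{\la_2}} .
\]

\emph{Step 1. The terms $\cE^-\zeta$, $F_1$, $F_2$.} We have
\[
\|D_h\eta\|_{S(t)}\lesssim e^{-\la_0t}(h+X_1(h)),\qquad\|\sw_h\eta\|_{S(t)}\lesssim te^{-\la_0t}(h+X_2(h)).
\]
For the terms $\cG_j\zeta$ with $j\in B^-$, this follows from \eqref{Geq}, Lemma \ref{one}(iii) and \eqref{sine}. For $j\in B\setminus B^-$ it follows from \eqref{Geq} alone, since then $|x_d|\lesssim r_j+t$.

The function $f^\sharp$ vanishes on $|z|\le K_0$. So on the segments from $u$ to $\tau_hu$ and from $u$ to $W$, its derivative is at most $\Omega1_{\Theta\ge1}\le U\min(1,\Theta)$. Therefore
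\[
|D_h(F_1+F_2)|\le U|D_h\eta|+U\Theta|D_hT_d|,\qquad|F_1+F_2|\le U|\eta|+U\Theta|T_d| .
\]
By Lemma \ref{profile}(a), \eqref{lift} and (R1), the $S^\circ_{\mu'}$ norm of $\Theta(|D_hT_d|+\sw_h|T_d|)$ is $O(h)$ for every $\mu'<\la_0$. The term $\cE^-\zeta$ is treated like $\cG_j\zeta$, with the extra factor $e^{-\kappa t}$. Let $F_0=\cE^-\zeta+F_1+F_2$. By \eqref{OU} and \eqref{rates},
\begin{equation}\label{F0}
\|D_hF_0\|_{N_{\la_2}}\le Ch+o(1)X_1(h),\qquad\|\sw_hF_0\|_{N_{\la_2}}\le Ch+o(1)X_2(h).
\end{equation}

\emph{Step 2. The term $F_3$.} In this step $\|\cdot\|$ is the norm of $L^2(I_t\times\R^d)$. The bracket in $F_3$ is at most $|H_{K_0}(w)|+C\Theta^\beta|\eta|$. By H\"older's inequality,
\[
\||\eta_k|^\beta\eta\|\le\|\eta_k\|^\beta_{L^\infty(I_t,L^2)}\|\eta\|_{Z^k_{2/(1-\beta)}(t)}\lesssim e^{-\la t}\qquad(k\le d).
\]
Using \eqref{Hbound}, Lemma \ref{Xi} and Proposition \ref{several} for the other terms, we get $\|F_3\|\lesssim e^{-\la t}$.

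We also have $\|\langle x_d\rangle^pF_3\|\lesssim_p1$ for every $p$. For $H_{K_0}(w+\eta)$ this is Lemma \ref{Xi}. Every other term is of one of two kinds. Either it contains the factor $V-V^-$, and then we use $\langle x_d\rangle^p|V-V^-|\lesssim\langle x_d\rangle^p|T_d|^\beta\lesssim\varpi^\ep$, together with (R1) and \eqref{Geq}. Or it is exponentially localized near a $d$ dimensional soliton of $B$. Interpolating, with $p$ large, we find
\begin{equation}\label{F3}
\|\langle x_d\rangle F_3\|\lesssim e^{-\la_2t}.
\end{equation}

\emph{Step 3. Conclusion.} Let $\zeta^0=-\cL_0^{-1}F_3$. The symbol of $D_h$ is $O(h^{1/2}|\xi_d|^{1/2})$. Apply the dual form of \eqref{smooth}, the homogeneous Strichartz estimate and the Christ--Kiselev lemma on unit intervals. With \eqref{F3}, they give $\|D_h\zeta^0\|_{S_{\la_2}}\lesssim h^{1/2}$. By \eqref{split},
\[
-\tL^-D_h(\zeta-\zeta^0)=D_hF_0+(\tL^--\cL_0)D_h\zeta^0 .
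\]
Proposition \ref{several} and \eqref{F0} yield $X_1(h)\lesssim h^{1/2}$. By Lemma \ref{one}(iii), Lemma \ref{weight} applies to $\tL^-$. With \eqref{F0} and \eqref{F3} it gives $X_2(h)\lesssim h^{1/2}$. This proves \eqref{half}.

\medskip\noindent\textbf{Part 5. Regularity in $x_{d-1}$.} Now $\delta_h$ acts in the direction $x_{d-1}$. Apply \eqref{ident} to the pair $(W,T_d+\eta)$. Put $c=\tau_h(T_d+\eta)$ and $\phi=|\delta_hW|/(|W|+|\delta_hW|)$, with $\phi=0$ where $\delta_hW=0$. By \eqref{f2},
\[
|\cL\delta_h\eta|\le U|\delta_h\eta|+\Omega\sum_{d_j=d}|\delta_hR_j|+\Omega\min(|\delta_hW|,\phi|c|).
\]
Let $k=h^{3/2}$. Since $\phi\le1$,
\[
\min(|\delta_hW|,\phi|c|)\le|\delta_hW|\,1_{k|x_d|\le\phi}+\min(1,k|x_d|)\,|c| .
\]
The function $W$ does not depend on $x_d$, so the $L^2(dx_d)$ norm of the first term equals $(2/k)^{1/2}q_h(W)$. By (R3) for $W$, this term is $\cO(h^{3/4})$. By \eqref{half} and Lemma \ref{profile}(a), so is the second. Hence \eqref{crit} gives
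\begin{equation}\label{threeq}
\|\delta_h\eta\|_{S_0}\lesssim h^{s'}\qquad(s'<3/4).
\end{equation}

\medskip\noindent\textbf{Part 6. Proof of (R2).} If $m\le d-2$, then $\|\eta\|_{Y(t)}\le\|\eta\|_{S(t)}$ and we are done. Let $m=d$. Put $s_2=(3+\gamma)/2$, and take $s_1<3/4$ so close to $3/4$ that
\[
\theta=\frac1{2s_1}+\frac1{2s_2}<1 .
\]
By \eqref{three} and \eqref{threeq}, $\|\delta_h^2\eta\|_{S_0}$ is $O(|h|^{s_1})$ in the direction $x_{d-1}$ and $O(|h|^{s_2})$ in the direction $x_d$. When $d=d_*$, both bounds come from \eqref{three}. They extend trivially to all real $h$.

Let $\psi$ be an even Schwartz function with integral $1$ and compactly supported Fourier transform. Indicating the direction by a superscript, set
\[
\Psi_l=\iint\psi(h_1)\psi(h_2)\,\tau^{(d-1)}_{2^{-l/s_1}h_1}\tau^{(d)}_{2^{-l/s_2}h_2}\,dh_1\,dh_2\qquad(l\ge0).
\]
Since $\psi$ is even, the bounds on second differences give
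\[
\|(1-\Psi_l)\eta\|_{S^\circ(t)}\lesssim\min(2^{-l},e^{-\la_0t}).
\]
After removing the quadratic phases in the boosted directions, $\Psi_l\eta$ has Fourier support in $|\xi_{d-1}|\lesssim2^{l/s_1}$, $|\xi_d|\lesssim2^{l/s_2}$. Write $\eta=\Psi_0\eta+\sum_l(\Psi_{l+1}-\Psi_l)\eta$, and use Bernstein's inequality in the last two variables. We get
\[
\|\eta\|_{Y(t)}\lesssim\sum_{l\ge0}2^{l\theta}\min(2^{-l},e^{-\la_0t})\lesssim e^{-(1-\theta)\la_0t}.
\]
For $m=d-1$ we argue in the same way with the single variable $x_{d-1}$, using \eqref{three}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{excited}]
Only the level $m=d_*$ is needed. There $W=0$, and $\tau_h$ is a translation in every direction. By \eqref{gain} with $s=1$, we have $\|\delta_h^2\eta(t)\|_{L^2}\lesssim h^{1+\gamma/2}$ in every direction. So $\eta(t)$ is bounded in $H^{1+\gamma/4}$. Since $\eta$ is continuous and decays exponentially in $L^2$, interpolation gives the same two properties in $H^1$.
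\end{proof}

\appendix
\section{The composition estimate}\label{app}

\begin{proof}[Proof of Lemma \ref{qlem}]
The function $Q(a,b)=|b|^{3/2}(|a|+|b|)^{-1/2}$ is Lipschitz on $\C^2$. We claim that for every integer $L\ge2$ and all complex numbers $a_0,\dots,a_{2L}$,
\begin{multline}\label{disc}
\sum_{l=0}^{L-1}Q(a_l,a_{l+1}-a_l)^2\le\frac{C\log L}{L^3}\sum_{l=0}^{L-1}Q(a_l,a_{l+L}-a_l)^2\\
+C_L\sum_{l=0}^{2L-2}|a_{l+2}-2a_{l+1}+a_l|^2,
\end{multline}
where $C$ is absolute.

This is trivial for constant sequences. Let $a_l=b(l-l_0)$ with $b,l_0\in\C$. The sum on the left is
\[
|b|^2\sum_{l=0}^{L-1}\frac1{1+|l-l_0|}\lesssim\frac{|b|^2L\log L}{L+|l_0|}.
\]
The first sum on the right is
\[
|b|^2\sum_{l=0}^{L-1}\frac{L^3}{L+|l-l_0|}\gtrsim\frac{|b|^2L^4}{L+|l_0|}.
\]
So \eqref{disc} holds for affine sequences. A general sequence differs from the affine one with the same $a_0,a_1$ by at most $C_L$ times its largest second difference. Since $Q$ is Lipschitz, \eqref{disc} follows.

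For $Lh\le1$, apply \eqref{disc} to $a_l=\tau_{lh}v(t,x)$ and multiply by $\varpi^{-2\ep}$. Because $n\ge d-1$, the variable $x_n$ is one of the inner $L^2$ variables in each space defining $S^\circ$. Integrate in these variables, and then take the outer norms. The shifts change $\varpi$ by a factor bounded independently of $L$. So $p(h)=\|\varpi^{-\ep}q_h(v)\|_{S^\circ_0}$ satisfies
\[
p(h)\le CL^{-3/2}(\log L)^{1/2}\,p(Lh)+C_Lh^{s-\ep}\qquad(0<h\le1/L).
\]
Since $s-\ep<3/2$, we can choose $L$ with $CL^{s-\ep-3/2}(\log L)^{1/2}\le1/2$. On $[1/L,1]$ the function $p$ is bounded, because $q_h(v)\le|\delta_hv|$. Iteration gives $p(h)\lesssim h^{s-\ep}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BM} G. Bourdaud and Y. Meyer, Fonctions qui op\`erent sur les espaces de Sobolev, \emph{J. Funct. Anal.} 97 (1991), 351--360.

\bibitem{Ca} T. Cazenave, \emph{Semilinear Schr\"odinger Equations}, Courant Lecture Notes 10, Amer. Math. Soc., 2003.

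\bibitem{CJ} G. Chen and J. Jendrej, Lyapunov-type characterisation of exponential dichotomies with applications to the heat and Klein--Gordon equations, arXiv:1812.07322.

\bibitem{CMo} G. Chen and A. Moutinho, Scattering theory and dispersive estimates for general 1d charge transfer models, arXiv:2510.11807.

\bibitem{CK} M. Christ and A. Kiselev, Maximal functions associated to filtrations, \emph{J. Funct. Anal.} 179 (2001), 409--425.

\bibitem{CL} R. C\^ote and S. Le Coz, High-speed excited multi-solitons in nonlinear Schr\"odinger equations, \emph{J. Math. Pures Appl.} 96 (2011), 135--166.

\bibitem{CM} R. C\^ote and Y. Martel, Multi-travelling waves for the nonlinear Klein--Gordon equation, arXiv:1612.02625.

\bibitem{CMM} R. C\^ote, Y. Martel and F. Merle, Construction of multi-soliton solutions for the $L^2$-supercritical gKdV and NLS equations, \emph{Rev. Mat. Iberoam.} 27 (2011), 273--302.

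\bibitem{KT} M. Keel and T. Tao, Endpoint Strichartz estimates, \emph{Amer. J. Math.} 120 (1998), 955--980.

\bibitem{KPV} C. Kenig, G. Ponce and L. Vega, Small solutions to nonlinear Schr\"odinger equations, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 10 (1993), 255--288.

\bibitem{KLS} Y. Koh, Y. Lee and I. Seo, On local well-posedness of nonlinear dispersive equations with partially regular data, arXiv:2211.01672.

\bibitem{LLT} S. Le Coz, D. Li and T.-P. Tsai, Fast-moving finite and infinite trains of solitons for nonlinear Schr\"odinger equations, \emph{Proc. Roy. Soc. Edinburgh Sect. A} 145 (2015), 1251--1282.

\bibitem{LeT} S. Le Coz and T.-P. Tsai, Infinite soliton and kink-soliton trains for nonlinear Schr\"odinger equations, arXiv:1309.7846.

\bibitem{LT} L. Lin and T.-P. Tsai, Mixed dimensional infinite soliton trains for nonlinear Schr\"odinger equations, arXiv:1502.02337.

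\bibitem{MM} Y. Martel and F. Merle, Multi solitary waves for nonlinear Schr\"odinger equations, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 23 (2006), 849--864.

\bibitem{Me} F. Merle, Construction of solutions with exactly $k$ blow-up points for the Schr\"odinger equation with critical nonlinearity, \emph{Comm. Math. Phys.} 129 (1990), 223--240.

\bibitem{PT} B. Pineau and M. A. Taylor, On the optimal Sobolev threshold for evolution equations with rough nonlinearities, arXiv:2505.14966.

\bibitem{RSS} I. Rodnianski, W. Schlag and A. Soffer, Dispersive analysis of the charge transfer models, arXiv:math/0309112.

\bibitem{Sh} J. Shatah, Normal forms and quadratic nonlinear Klein--Gordon equations, \emph{Comm. Pure Appl. Math.} 38 (1985), 685--696.

\bibitem{TV} N. Tzvetkov and N. Visciglia, Small data scattering for the nonlinear Schr\"odinger equation on product spaces, \emph{Comm. Partial Differential Equations} 37 (2012), 125--135.

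\end{thebibliography}

\end{document}
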